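\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\let\geq\geqslant \let\leq\leqslant

\title{The Restricted Planar Two-Center Problem\\ without Parametric Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of covering $n$ points in the plane by two smallest congruent
disks that both contain a given point. Choi and Ahn solved it deterministically in
$O(n\log n)$ time by parametric search, using a sequential and a parallel decision
algorithm built on circular hulls. We give a simpler proof of this bound that uses
none of these tools. Our algorithm consists of binary searches with
smallest-enclosing-disk queries, and its analysis rests on one non-crossing property.
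The same algorithm solves the two-center problem for points in convex position in
$O(n\log n)$ time.
\end{abstract}

\section{Introduction}
The planar 2-center problem asks for two congruent disks of minimum radius whose
union contains a given set $S$ of $n$ points. Sharir~\cite{Sharir} gave the first
near-linear algorithm, which takes $O(n\log^9 n)$ time. He and later authors treat
separately the case in which the two optimal disks overlap substantially. In that
case one can list a constant number of points, one of which lies in both
disks~\cite{Sharir,Eppstein97}. This leads to the following problem, also called the
anchored 2-center problem.

\begin{quote}
\textbf{The restricted 2-center problem.} The input is a set $S$ of $n$ points in the
plane and a point $o$. Among all pairs of congruent disks $D_1,D_2$ with
$S\subseteq D_1\cup D_2$ and $o\in D_1\cap D_2$, find one of minimum radius.
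\end{quote}

Eppstein~\cite{Eppstein97} solved this case in $O(n\log n\log\log n)$ expected time.
Chan~\cite{Chan} obtained $O(n\log n)$ time with high probability and
$O(n\log^2 n\log^2\log n)$ time deterministically. Wang~\cite{Wang} lowered the
deterministic bound to $O(n\log n\log\log n)$, and Choi and Ahn~\cite{ChoiAhn} lowered
it to $O(n\log n)$. The last two papers obtain the same respective bounds for the
unrestricted problem on points in convex position. Cho, Oh, Wang and Xue~\cite{COWX}
then solved the general problem in optimal $O(n\log n)$ time, calling the algorithm of
Choi and Ahn as a subroutine.

To our knowledge, the proof in~\cite{ChoiAhn} is the only earlier proof of the
deterministic $O(n\log n)$ bound for the restricted problem. It starts from a data
structure for smallest enclosing disks of ranges of points. It adds Wang's
linear-time decision algorithm, which maintains circular hulls dynamically, and Wang's
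logarithmic-time algorithm for their common tangents. It then designs a parallel
decision algorithm on persistent search trees and applies Cole's parametric
search~\cite{Cole}.

\subsection{Our results}
We show that the range data structure alone suffices. We solve both the restricted
problem and the convex-position problem deterministically in $O(n\log n)$ time, with
no decision algorithm, circular hulls, parallel algorithm or parametric search.

We search a monotone matrix, cut into small cells as in~\cite{Chan,Wang,ChoiAhn}. An
entry is given by two smallest enclosing disks and costs $O(\log^6 n)$ time, which is
too much to pay in every row. But a query on only polylogarithmically many points
costs $O((\log\log n)^6)$ time. So we solve each cell on a few short blocks of points,
and check the answer with two queries on the whole input. If the check fails, we add a
block and try again. After at most three attempts we give up and solve the cell the
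slow way. Our main observation is that this happens rarely. Each time, either half of
the remaining nearby cells can be discarded, or we have found a configuration whose
number is bounded by a non-crossing argument.

The matrix formulation, the sampling of its rows and the data structure come from
Eppstein~\cite{Eppstein92,Eppstein97} and Chan~\cite{Chan}. We include proofs of all
three in the form we need. Solving a relaxation and adding violated constraints is a
standard idea, used for instance by Clarkson~\cite{Clarkson}.
Lemma~\ref{lem:cross} is a version of the fact that Delaunay edges do not cross, and
the count in Lemma~\ref{lem:count} adapts the halving argument for
Davenport--Schinzel sequences~\cite{SA}. What is new is the procedure of
Section~\ref{sec:phase2} and its analysis.

\section{Preliminaries}
We work in the real RAM. A disk containing $o$ and $p$ contains the segment $op$. So we
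delete $o$ from $S$ and keep only the farthest point of $S$ on each ray from $o$. Let
$p_0,\dots,p_{n-1}$ be the remaining points in counterclockwise order around $o$, and
put $p_{m+n}=p_m$ for $0\leq m<n$. We write $[s,t)$ for the set of indices
$\{s,\dots,t-1\}$.

For a set $X$ of indices, let $D(X)$ be the smallest disk containing $o$ and all $p_m$
with $m\in X$, and let $\rho(X)$ be its radius. The \emph{support} $T(X)$ is the set of
$m\in X$ such that $p_m$ lies on the boundary of $D(X)$. A smallest enclosing disk is
determined by the points on its boundary, so $\rho(T(X))=\rho(X)$.

A \emph{split} is a pair $(i,j)$ with $0\leq i<n$ and $i\leq j\leq i+n$. We call $i$ its
\emph{row} and $j$ its \emph{column}. Its \emph{first side} is $[i,j)$ and its
\emph{second side} is $[j,i+n)$. Put
\[
A[i,j]=\rho([i,j)),\qquad B[i,j]=\rho([j,i+n)),\qquad r_{ij}=\max\{A[i,j],B[i,j]\}.
\]
Then $A$ is nondecreasing in $j$ and nonincreasing in $i$, and the opposite holds for
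$B$. Let $r^*$ be the optimal radius for the restricted problem.

\begin{lemma}\label{lem:split}
$r^*$ is the minimum of $r_{ij}$ over all splits.
\end{lemma}
\begin{proof}
A split gives a solution of radius $r_{ij}$ once the smaller of its two disks is
enlarged. Conversely, take a solution $D_1,D_2$ with centers $c_1,c_2$, where
$|oc_1|\leq|oc_2|$. Let $H$ be the set of points strictly closer to $c_2$ than to $c_1$.
It is an open halfplane or empty, and we have $o\notin H$, $S\cap H\subseteq D_2$ and
$S\setminus H\subseteq D_1$.

Call $p\in S$ red if the ray from $o$ through $p$ meets the convex hull of $S\cap H$, say
at $q\in D_2\cap H$. A red point lies either on the segment $oq$, or beyond $q$ and hence
in $H$. In both cases it lies in $D_2$. All other points of $S$ lie outside $H$, and thus
in $D_1$. The red points are consecutive around $o$, so some split has one side in $D_1$
and the other in $D_2$.
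\end{proof}

It remains to find a split minimizing $r_{ij}$. Its two disks can then be computed in
linear time~\cite{Megiddo83}. For the search we may assume that no four points of
$S\cup\{o\}$ lie on a circle. Indeed, we only test signs of polynomials of bounded degree
in the coordinates of $O(1)$ points, so we can perturb $S$ symbolically at constant cost
per test~\cite{EM}. This preserves the order around $o$. Each $r_{ij}$ is continuous in
the points, so a split that is optimal after the perturbation is optimal for the input.

\begin{lemma}\label{lem:cross}
Let $W=[s,t)$ and $W'=[s',t')$ be sides of splits, with $s\leq s'$ and $t\leq t'$. There
are no $y,z\in T(W)$ and $x',y'\in T(W')$ with $x'<y<y'<z$.
\end{lemma}
\begin{proof}
Suppose there are. The four indices lie in $[s',t)=W\cap W'$, so the four points are
distinct and lie on the boundary of $D(W)\cap D(W')$. This set is strictly convex and
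contains $o$, so their order along its boundary is their order around $o$. Hence the
segments $p_{x'}p_{y'}$ and $p_yp_z$ cross at a point interior to both.

Let $c$ and $c'$ be the centers of $D(W)$ and $D(W')$. The function
\[
g(q)=\bigl(|qc|^2-\rho(W)^2\bigr)-\bigl(|qc'|^2-\rho(W')^2\bigr)
\]
is affine. It is nonnegative at $p_y,p_z$ and nonpositive at $p_{x'},p_{y'}$. So it
vanishes at the crossing, and therefore at all four points. Then all four lie on the
boundary of $D(W)$, contrary to general position.
\end{proof}

\section{A simpler algorithm for the restricted 2-center problem}\label{sec:algo}
The algorithm has two phases. Phase~1 builds the data structure and confines the search
to a sequence of cells. Phase~2 solves the cells. We use the parameters
\[
k=\lceil\log n\rceil^{8},\qquad K=k^2,\qquad N=\lceil 2n/K\rceil .
\]
We assume $K\leq n$. Otherwise $n$ is bounded by a constant, and we try all splits.

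\subsection{Phase 1: Preprocessing}
\subsubsection{Data structure}
The next lemma is essentially due to Eppstein~\cite{Eppstein92,Eppstein97}. Buchin,
Krallmann and Staals~\cite{BKS} give a faster structure of this kind based on
farthest-point Voronoi diagrams. We need the query time to depend only on the size of
the query, so we give a proof, by Megiddo's multidimensional search~\cite{Megiddo84}.
It uses two classical results.
\begin{itemize}
\item The farthest-point Voronoi diagram of the vertices of a convex polygon can be
computed in linear time~\cite{AGSS}.
\item A convex subdivision of the plane of size $m$ can be preprocessed in $O(m)$ time so
that the face, edge or vertex containing a query point is found in $O(\log m)$ steps.
Each step tests the position of the point relative to a line~\cite{Kirkpatrick,EGS}.
\end{itemize}

\begin{lemma}\label{lem:query}
After $O(n\log n)$-time preprocessing, $D(X)$ and $T(X)$ can be computed in
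$O(\log^6(|X|+2))$ time for any union $X$ of $O(1)$ intervals contained in a side of a split.
\end{lemma}
\begin{proof}
For every dyadic interval $[a2^b,(a+1)2^b)\subseteq[0,2n)$ of length at most $n$, compute
the convex hull of its points, their farthest-point Voronoi diagram, and a point
location structure for the diagram. If we obtain the sorted orders for the hulls by
merging bottom-up, this takes $O(n)$ time for each $b$.

Given $X$, let $h=\lceil\log(|X|+2)\rceil$ and cut $X$ into $O(h)$ dyadic intervals. Let
$F(c)$ be the largest squared distance from $c$ to a point of
$\{o\}\cup\{p_m:m\in X\}$. This function is strictly convex. For a flat $\Phi$ of
dimension $d\in\{0,1,2\}$, let $c_\Phi$ be the minimizer of $F$ on $\Phi$. We show by
induction on $d$ how to find $c_\Phi$ and the points farthest from it in $O(h^{2d+2})$
time. The case $d=2$ is the lemma.

We locate the unknown point $c_\Phi$ in each of the $O(h)$ diagrams, which takes $O(h^2)$
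tests against lines. A test against a line $\ell$ is immediate if $\ell$ contains or
misses $\Phi$, as it always does for $d=0$. Otherwise we recursively find
$c'=c_{\Phi\cap\ell}$ and the at most three points farthest from $c'$. The directions $u$
along $\Phi$ in which $F$ decreases at $c'$ are those with $\langle u,p-c'\rangle>0$ for
all these points $p$. They form a convex cone with no direction parallel to $\ell$. If
the cone is empty, then $c_\Phi=c'$. If not, it points to one side of $\ell$ and contains
$c_\Phi-c'$. This answers the test in $O(1)$ further time.

The locations give $O(h)$ points, counting $o$, that include all points farthest from
$c_\Phi$. Restricting the maximum in $F$ to these points does not change $F$ near
$c_\Phi$, so by convexity it does not change the minimizer. The minimizer is determined
by at most $d+1$ of the points, and we find it by brute force in $O(h^{d+2})$ time. The
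total is $O(h^{2d+2})$.
\end{proof}

\subsubsection{Cells and groups}
For $0\leq i<n$, let $j(i)$ be the least $j\in\{i,\dots,i+n\}$ with $A[i,j]\geq B[i,j]$.
It exists because $B[i,i+n]=0$.

\begin{lemma}\label{lem:stair}
The function $j(i)$ is nondecreasing, and $(i,j(i))$ is an optimal split for some $i$.
\end{lemma}
\begin{proof}
Let $j=j(i+1)$. If $j>i+n$, then $j(i)<j$. Otherwise $(i,j)$ is a split and
$A[i,j]\geq A[i+1,j]\geq B[i+1,j]\geq B[i,j]$, so $j(i)\leq j$.

The two sides of a split $(i,j)$ can be exchanged, by passing to $(j,i+n)$ if $j<n$ and to
$(j-n,i)$ otherwise. So some optimal split $(i,j)$ has $A[i,j]\geq B[i,j]$. Then
$j(i)\leq j$, and $r_{i,j(i)}=A[i,j(i)]\leq A[i,j]=r_{ij}$.
\end{proof}

We compute $j(i)$ by binary search for the sample rows $i=0,k,2k,\dots$ and $i=n-1$. This
takes $O((n/k)\log^7 n)=O(n)$ time. Two consecutive sample rows $a<b$ define a
\emph{cell}, which consists of the splits $(i,j)$ with $a\leq i\leq b$ and
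$j(a)\leq j\leq j(b)$. By Lemma~\ref{lem:stair}, some cell contains an optimal split.
Moreover, the cells are ordered:
\begin{equation}\label{eq:order}
\text{if $(i,j)$ is in an earlier cell than $(i',j')$, then $i\leq i'$ and $j\leq j'$.}
\end{equation}

Cut $[0,2n)$ into $N$ \emph{blocks} of $K$ consecutive indices, the last one possibly
shorter, and number them in order. The \emph{type} of a split $(i,j)$ is the triple of
blocks containing $i$, $j$ and $i+n$. A cell is \emph{regular} if its corners $(a,j(a))$
and $(b,j(b))$ have the same type. All its splits then have this type. The regular cells
of one type form a \emph{group}.

The type changes at most $3N$ times along the samples. So there are $O(N)$ irregular
cells and $O(N)$ groups. The rows of a group lie in one block, so a group has $O(k)$ cells.

\subsection{Phase 2: Solving the cells}\label{sec:phase2}
For a set $L$ of indices, define the relaxed value
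\[
r^L_{ij}=\max\bigl\{\rho([i,j)\cap L),\ \rho([j,i+n)\cap L)\bigr\}\ \leq\ r_{ij}.
\]
Along a row, the first term is nondecreasing and the second is nonincreasing. So we can
minimize $r^L_{ij}$ over a cell by one binary search in each of its $O(k)$ rows. We do
this in two settings, using Lemma~\ref{lem:query}.
\begin{itemize}
\item If the cell is regular and $L$ consists of at most five blocks, then a row has at
most $K$ splits and a query has at most $5K$ points. The time is $O(k\log^7K)$.
\item If $L=[0,2n)$, we obtain a best split of the cell in $O(k\log^7n)$ time, and we
record it. We call this \emph{solving the cell in full}.
\end{itemize}

We solve every irregular cell in full. For each group we keep a list of its cells in
order. While the list is not empty, we remove its median cell $C$, set $L$ to the union
of the blocks in the type of the group, and do the following.

\begin{enumerate}
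\item Find a split $(i,j)$ of $C$ minimizing $r^L_{ij}$. Query its two entire sides, and
choose a side $W=[s,t)$ with $\rho(W)=r_{ij}$. Let $T=T(W)$.
\item If $T\subseteq L$, record $(i,j)$ and finish with $C$.
\item If $T$ misses the block of $s$, discard all cells after $C$ from the list.
Otherwise, if $T$ misses the block of $t$, discard all cells before $C$ from the list.
In either case, solve $C$ in full and finish with $C$.
\item Pick $y\in T\setminus L$. If this step was already reached for $C$ with the same
choice of side (first or second), solve $C$ in full and finish with $C$. Otherwise add the
block of $y$ to $L$ and return to Step~1.
\end{enumerate}

At the end we return the recorded split with the smallest $r_{ij}$. At most two blocks are
added to $L$, one for each side. So Step~1 runs at most three times per cell, and $L$ never
has more than five blocks.

\begin{lemma}\label{lem:correct}
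The algorithm returns an optimal split.
\end{lemma}
\begin{proof}
We show that every split of every cell is no better than some recorded split. This is
clear for cells solved in full. If $C$ is finished in Step~2, then $T\subseteq W\cap L$, so
every split $(i',j')$ of $C$ satisfies
\[
r_{ij}=\rho(T)\leq r^L_{ij}\leq r^L_{i'j'}\leq r_{i'j'} .
\]

Now let $(i',j')$ lie in a cell discarded in Step~3, and let $[s',t')$ be its side
corresponding to $W$. Since the two cells are in one group, $s'$ lies in the block of $s$
and $t'$ lies in the block of $t$. If $T$ misses the block of $s$, then all of $T$ comes
after that block, and $t'\geq t$ by~\eqref{eq:order}. If instead $T$ misses the block of
$t$, then all of $T$ comes before that block, and $s'\leq s$ by~\eqref{eq:order}. In both
cases $T\subseteq[s',t')$. Thus $r_{i'j'}\geq\rho(T)=r_{ij}$, which is at least the value
recorded for $C$.
\end{proof}

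\subsection{Running time}
\begin{lemma}\label{lem:count}
Only $O(N\log n)$ cells are solved in full.
\end{lemma}
\begin{proof}
There are $O(N)$ irregular cells. Since $C$ is the median, each discarding in Step~3 at
least halves the list of the group. So Step~3 accounts for $O(N\log k)$ cells in total.

It remains to count the cells solved in full in Step~4. Fix one of the two sides, and
consider the cells that reach Step~4 twice with this side. For such a cell, let $\alpha$ and
$\omega$ be the blocks of $s$ and $t$. They depend only on the cell, and
by~\eqref{eq:order} they never decrease from one such cell to the next. In both visits to
Step~4, the support $T$ meets $\alpha$ and $\omega$. The index $y$ lies outside $L$, and
hence in a block strictly between them. The two visits give different blocks, since the
first one is added to $L$. Call them $\lambda$ and $\mu$, so that
\[
\alpha<\lambda<\mu<\omega .
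\]
Assign the cell to the smallest dyadic interval $\nu$ of block numbers that contains
$\lambda$ and $\mu$. Then $\lambda$ lies in the left half of $\nu$ and $\mu$ in the right half.

Let $C_1$ and $C_2$, in this order, be consecutive among the cells assigned to $\nu$, and
give their blocks the subscripts $1$ and $2$. Then $\lambda_1<\mu_2$. Some support found in
$C_1$ meets $\lambda_1$ and $\omega_1$, and some support found in $C_2$ meets $\alpha_2$ and
$\mu_2$. By~\eqref{eq:order}, Lemma~\ref{lem:cross} applies to the two sides with these
supports, and it rules out $\alpha_2<\lambda_1<\mu_2<\omega_1$. Therefore
\[
\alpha_1<\lambda_1\leq\alpha_2<\lambda_2
\qquad\text{or}\qquad
\mu_1<\omega_1\leq\mu_2<\omega_2 .
\]
In the first case $\alpha$ increases to a value in $\nu$. In the second case $\omega$
increases from a value in $\nu$. Neither of them ever decreases, so each case occurs at
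most $|\nu|$ times, and at most $2|\nu|+1$ cells are assigned to $\nu$. Summing over the
dyadic intervals gives $O(N\log N)$ cells for each side.
\end{proof}

\begin{theorem}\label{thm:main}
The restricted 2-center problem on $n$ points has a deterministic $O(n\log n)$-time
algorithm.
\end{theorem}
\begin{proof}
Correctness follows from Lemmas~\ref{lem:split} and~\ref{lem:correct}. Sorting and Phase~1
take $O(n\log n)$ time. In Phase~2, each of the $O(n/k)$ cells costs $O(k)$ time for list
operations and $O(k\log^7K+\log^6n)$ time for Step~1. This is $O(n(\log\log n)^7)$ in total.
By Lemma~\ref{lem:count}, the cells solved in full cost
\[
O\Bigl(\frac nK\log n\cdot k\log^7 n\Bigr)=O\Bigl(\frac{n\log^8n}{k}\Bigr)=O(n). \qedhere
\]
\end{proof}

\section{The 2-center problem for points in convex position}
Now let $S$ be the vertex set of a convex polygon, with no point $o$ given. Number the
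points along the polygon, and let $D(X)$ be the smallest disk containing the points indexed
by $X$, with $\rho(\emptyset)=0$.

The order around $o$ was used only in Lemmas~\ref{lem:split} and~\ref{lem:cross}, and both
still hold. For Lemma~\ref{lem:split}, the points of $S$ in the halfplane $H$ are
consecutive on the polygon, so $S\cap H$ and $S\setminus H$ form a split. For
Lemma~\ref{lem:cross}, the two segments cross because their endpoints alternate along the
polygon, and the rest of the proof is unchanged. Thus the algorithm of
Section~\ref{sec:algo} applies with $o$ omitted.

\begin{theorem}
Two smallest congruent disks covering $n$ points in convex position can be computed
deterministically in $O(n\log n)$ time.
\end{theorem}

\section{Conclusions}
We have reproved the two $O(n\log n)$ bounds of Choi and Ahn using only binary search and
range queries for smallest enclosing disks. After sorting and building the data structure,
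the algorithm runs in $O(n(\log\log n)^7)$ time. We chose the exponents to keep the proof
short and did not optimize them.

Theorem~\ref{thm:main} can replace the subroutine for overlapping disks in the optimal
algorithm of Cho et al.~\cite{COWX}. That algorithm still uses parametric search when the
two centers are far apart, and it would be interesting to remove it there as well.

\end{document}
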